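\documentclass[12pt]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\TC}{\mathrm{TC}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The number of $k$-polymatroids for odd $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-polymatroid is an integer-valued, monotone, submodular set function that vanishes on the empty set and is at most $k$ on singletons. Let $p_k(n)$ be the number of $k$-polymatroids on $\{1,\dots,n\}$, and let $N=\binom{n}{\lfloor n/2\rfloor}$. Perturbing a symmetric function on $\lfloor k/2\rfloor$ layers of the Boolean lattice shows that $\log_2p_k(n)\ge(\lfloor k/2\rfloor-o(1))N$. We determine for which $k$ this is tight. In particular, we prove that $\log_2p_3(n)=(1+o(1))N$, whereas for every odd $k\ge5$ the ratio $N^{-1}\log_2p_k(n)$ eventually lies between $\lfloor k/2\rfloor+0.147$ and $k/2-1/(8k+2)+o(1)$. The additional polymatroids come from large diamond-free families.
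\end{abstract}

\section{Introduction}\label{sec::int}

Write $[n]=\{1,\dots,n\}$ and $N=\binom{n}{\lfloor n/2\rfloor}$. All logarithms are to base $2$. A \emph{$k$-polymatroid} on $[n]$ is a function $f:2^{[n]}\to\mathbb{Z}$ such that $f(\emptyset)=0$, $f(\{i\})\le k$ for every $i$, $f(A)\le f(B)$ whenever $A\subseteq B$, and
\[ f(A)+f(B)\ge f(A\cap B)+f(A\cup B) \]
for all $A$ and $B$. Polymatroids were introduced by Edmonds~\cite{Edm}. The $1$-polymatroids are the rank functions of matroids. In general, taking base polytopes identifies the $k$-polymatroids with the lattice generalized permutohedra~\cite{Pos} contained in $[0,k]^n$. We denote the number of $k$-polymatroids on $[n]$ by $p_k(n)$.

Counting matroids is a classical problem. Knuth~\cite{Knu} showed that $\log p_1(n)=\Omega(N/n)$, and Piff~\cite{Pif} showed that $\log p_1(n)=O(2^n\log n/n)$. Bansal, Pendavingh, and van der Pol~\cite{BPP} found the order of magnitude by proving $\log p_1(n)\le(2+o(1))N/n$. The enumeration of $k$-polymatroids for $k>1$ was taken up by Savitsky~\cite{Sav}, who listed the $2$-polymatroids on at most seven elements.

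\begin{question}\label{q::main}
For fixed $k\ge2$, what is the asymptotic behavior of $\log p_k(n)$?
\end{question}

There is a natural candidate for the answer. For any family $\G$ of $r$-sets, the function $2\min\{|A|,r\}-1_\G(A)$ is a $2$-polymatroid. Adding $\lfloor k/2\rfloor$ such functions, with distinct values of $r$ close to $n/2$, gives
\begin{equation}\label{eq::layered}
\log p_k(n)\ge\left(\lfloor k/2\rfloor-o(1)\right)N .
\end{equation}
We call this the \emph{layered construction}.\footnote{We claim no novelty for \eqref{eq::layered}. We recall it, together with the upper bound $\log p_k(n)\le(k+o(1))N$, from work of Im and Kim on the enumeration of polymatroids. We were unable to consult that work, and no proof here depends on it.} When $k$ is odd, the construction leaves one of the $k$ units of rank unused, and the issue is whether that unit is worth a positive multiple of $N$. For $k=1$ it is not, by the results above. We show that the same is true for $k=3$, which answers Question~\ref{q::main} in this case.

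\begin{theorem}\label{thm::three}
We have $\log p_3(n)=(1+o(1))N$.
\end{theorem}

The pattern stops there. From $k=5$ onwards the last unit is worth a positive multiple of $N$, but strictly less than the $N/2$ per unit that the layered construction obtains from the others.

\begin{theorem}\label{thm::odd}
Let $k\ge5$ be odd. For all sufficiently large $n$,
\[ \left(\frac{k-1}{2}+0.147\right)N\le\log p_k(n)\le\left(\frac k2-\frac1{8k+2}+o(1)\right)N . \]
\end{theorem}

The first step towards both upper bounds gives $\log p_k(n)\le(k/2+o(1))N$ for every $k$. We therefore obtain a complete classification.

\begin{corollary}\label{cor::class}
The equality $\log p_k(n)=(\lfloor k/2\rfloor+o(1))N$ holds if and only if $k$ is even or $k\le3$.
\end{corollary}

The lower bound in Theorem~\ref{thm::odd} comes from a problem in extremal set theory. A family of sets is \emph{diamond-free} if it has no four distinct members $S,A,B,T$ with $S\subseteq A\cap B$ and $A\cup B\subseteq T$. It was long conjectured that such a family in $2^{[n]}$ has at most $(2+o(1))N$ members. Tompkins~\cite{Tom} recently disproved this with a family in three consecutive layers, building on a linear-algebraic construction of Ellis, Ivan, and Leader~\cite{EIL}. We show in Proposition~\ref{prop::diamond} that every diamond-free family $\D$ in three consecutive middle layers yields $2^{|\D|}$ distinct $5$-polymatroids.

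Thus any upper bound on $\log p_5(n)$ is also an upper bound for the three-layer diamond problem, which is open; Balogh, Hu, Lidick\'y, and Liu~\cite{BHLL} proved the bound $(2.15121+o(1))N$ for it. We do not determine the constant in Question~\ref{q::main} for odd $k\ge5$, nor do we prove that $N^{-1}\log p_k(n)$ converges for these $k$. Two questions seem the most natural.

\begin{question}
Is $\log p_5(n)$ asymptotic to the size of the largest diamond-free family in three middle layers? Can $1/(8k+2)$ in Theorem~\ref{thm::odd} be replaced by a positive absolute constant?
\end{question}

Our upper bounds rest on a lemma that replaces almost all of the entropy of a random polymatroid by independent choices from intervals. Its proof has two steps. The first encodes an approximation of a polymatroid by its values on a sparse random sample. Certificates of this type go back to Sapozhenko~\cite{Sap}; see also the form used by Balogh, Krueger, and Luo~\cite[Lemma~3.1]{BKL}. The second removes the remaining correlations by conditioning on a further sample, a device due to Montanari~\cite{Mon} and to Raghavendra and Tan~\cite{RT}. We then bound the total length of the intervals by a version of Lubell's random chain argument~\cite{Lub} that uses two parallel chains.

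Section~\ref{sec::prelim} sets up the local description of polymatroids and contains the lower bounds. The main lemma is proved in Section~\ref{sec::main}. In Section~\ref{sec::odd} we introduce ladders and prove Theorem~\ref{thm::odd}, and in Section~\ref{sec::three} we prove Theorem~\ref{thm::three}.

\subsection{Standard estimates and notation}\label{sec::notation}

Throughout, $k$ is fixed and $n\to\infty$, and implied constants may depend on $k$. We write $A+i$ for $A\cup\{i\}$ and $A-i$ for $A\setminus\{i\}$. The sets of size $t$ form \emph{layer $t$}. For $\varphi:2^{[n]}\to[0,\infty)$, the \emph{Lubell mass}
\[ \lambda(\varphi)=\sum_{A\subseteq[n]}\frac{\varphi(A)}{\binom n{|A|}} \]
is the expected sum of $\varphi$ along a uniformly random maximal chain. Clearly $\sum_A\varphi(A)\le N\lambda(\varphi)$. The Lubell mass of a family is that of its indicator function.

Let $W=\sqrt{n\log\log n}$. Layer $t$ is \emph{central} if $|t-n/2|\le W$. We also use the wider interval of integers $I=\{t:|t-n/2|\le2W\}=\{a,\dots,b\}$. By Stirling's formula, $N=\Theta(2^n/\sqrt n)$ and, uniformly in $t$,
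\begin{equation}\label{eq::binom}
\binom nt=o(N)\ \text{ if $t$ is not central},\qquad \binom nt\ge n^{-o(1)}N\ \text{ if } t\in I .
\end{equation}

We write $H$ for Shannon entropy and $\mathrm{I}$ for mutual information. The \emph{total correlation} $\TC(X_1,\dots,X_m)$ is the relative entropy of the joint law with respect to the product of the marginals. By the chain rule,
\begin{equation}\label{eq::TC}
\TC(X_1,\dots,X_m)=\sum_{r<s}\mathrm{I}(X_r;X_s\mid X_1,\dots,X_{r-1}).
\end{equation}
If an event has probability $0$ under the joint law and probability $x$ under the product of the marginals, then the total correlation is at least $-\log(1-x)\ge x$.

\begin{lemma}[Janson's inequality, see~\cite{JLR}]\label{lem::janson}
Let $\R$ contain each element of a finite set independently, and let $U_1,\dots,U_m$ be subsets of that set. Let $\mu=\sum_i\P(U_i\subseteq\R)$, and let $\Delta$ be the sum of $\P(U_i\cup U_j\subseteq\R)$ over all $i<j$ with $U_i\cap U_j\ne\emptyset$. Then $\R$ contains no $U_i$ with probability at most $e^{-\mu+\Delta}$.
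\end{lemma}

\section{Preliminaries}\label{sec::prelim}

\subsection{Squares}

An \emph{edge} is a pair $(A,A+i)$ with $i\notin A$, and the \emph{increment} of $f$ on it is $f(A+i)-f(A)$. For distinct $i,j\notin S$, the \emph{square} $(S;i,j)$ has four corners: its \emph{bottom} $S$, its \emph{sides} $S+i$ and $S+j$, and its \emph{top} $S+i+j$. Its \emph{level} is $|S|+1$, and there are $\binom nt t(n-t)/2$ squares at level $t$. The \emph{curvature} of $f$ on this square is
\[ \kappa_f(S;i,j)=f(S+i)+f(S+j)-f(S)-f(S+i+j). \]
It is standard that a function is submodular exactly when all its curvatures are nonnegative. Hence an integer-valued $f$ with $f(\emptyset)=0$ is a $k$-polymatroid if and only if all its curvatures are nonnegative and all its increments lie in $[0,k]$. In that case every curvature, being a difference of two increments, is at most $k$.

\begin{observation}\label{obs::curv}
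Let $f$ be a $k$-polymatroid, and let $\bar\kappa_t$ be its average curvature over the squares at level $t$. Then $\sum_{t=1}^{n-1}\bar\kappa_t\le k$.
\end{observation}

\begin{proof}
Let $\bar f_t$ be the average of $f$ on layer $t$. Then $\bar\kappa_t=2\bar f_t-\bar f_{t-1}-\bar f_{t+1}$, so the sum equals $(\bar f_1-\bar f_0)-(\bar f_n-\bar f_{n-1})\le k$.
\end{proof}

\subsection{Lower bounds}\label{sec::lower}

The function $\min\{|A|,r\}$ has curvature $1$ at level $r$ and curvature $0$ elsewhere. Consequently, if $1\le r<n$ and $\G$ is contained in layer $r$, then
\begin{equation}\label{eq::two}
A\mapsto2\min\{|A|,r\}-1_\G(A)
\end{equation}
has nonnegative curvatures and increments in $[0,2]$, so it is a $2$-polymatroid. The sum of a $k$-polymatroid and a $k'$-polymatroid is a $(k+k')$-polymatroid. In a sum of functions of the form \eqref{eq::two} with fixed distinct values of $r$, each family $\G$ can be read off from its own layer. This proves \eqref{eq::layered}.

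The next construction uses five units of rank on three layers.

\begin{prop}\label{prop::diamond}
Let $3\le d\le n-3$, and let $\D$ be a diamond-free family contained in layers $d-1$, $d$, and $d+1$. Then there are $2^{|\D|}$ distinct $5$-polymatroids on $[n]$ that agree with each other outside these layers.
\end{prop}

\begin{proof}
Let $h:2^{[n]}\to\{0,1\}$ take arbitrary values on $\D$, the value $1$ on the $d$-sets that are not in $\D$, and the value $0$ on all other sets. We claim that
\[ f(A)=h(A)+\sum_{r=d-2}^{d+2}\min\{|A|,r\} \]
is a $5$-polymatroid. Consider a square with bottom $S$, sides $A$ and $B$, and top $T$. If its level is not in $\{d-2,\dots,d+2\}$, then $h$ vanishes on its corners and the curvature is $0$. Otherwise the curvature is
\[ 1+h(A)+h(B)-h(S)-h(T), \]
which can be negative only if $h(S)=h(T)=1$. In that case the level is $d$ and $S,T\in\D$. As $\D$ is diamond-free, one of the sides is a $d$-set outside $\D$, and $h$ equals $1$ there. So $f$ is submodular. Every increment in direction $i$ therefore lies between $f([n])-f([n]-i)=0$ and $f(\{i\})-f(\emptyset)=5$, and $f(\emptyset)=0$.
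\end{proof}

For completeness we include a simple version of the construction of Tompkins~\cite{Tom}, which is enough for our purposes.

\begin{lemma}[cf.~\cite{Tom}]\label{lem::tompkins}
Let $d=\lfloor n/2\rfloor$ and $\beta=\prod_{j\ge1}(1-4^{-j})=0.6885\ldots$. There is a diamond-free family of size at least $(1+5\beta/3-o(1))N$ in layers $d-1$, $d$, and $d+1$. Here $1+5\beta/3>2.1475$.
\end{lemma}

\begin{proof}
Assign independent uniformly random vectors of $\mathbb{F}_4^d$ to the elements of $[n]$. Let $\D$ consist of the linearly independent $(d-1)$-sets, the $d$-sets that are not bases, and the spanning $(d+1)$-sets. A diamond within three consecutive layers is a square. If $S$ is an independent $(d-1)$-set and $S+i+j$ is spanning, then $S+i$ or $S+j$ is a basis, so $\D$ is diamond-free.

A set in layer $d-1$, $d$, or $d+1$ belongs to $\D$ with probability
\[ \prod_{j=2}^{d}(1-4^{-j}),\qquad1-\prod_{j=1}^{d}(1-4^{-j}),\qquad\prod_{j=2}^{d+1}(1-4^{-j}), \]
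respectively. These tend to $4\beta/3$, $1-\beta$, and $4\beta/3$, so $\E|\D|=(1+5\beta/3+o(1))N$.
\end{proof}

\section{Main lemma}\label{sec::main}

Let $g^-\le g^+$ be integer-valued functions on $2^{[n]}$, and write $\rho=g^+-g^-$. We call a square \emph{good} if every function $f$ with $g^-\le f\le g^+$ on its corners has nonnegative curvature on the square and has increments in $[0,k]$ on its four edges. Otherwise the square is \emph{bad}. The pair $(g^-,g^+)$ is a \emph{frame} if
\begin{enumerate}
\item[(F1)] $\rho\le2k$, and $\rho$ vanishes outside the central layers;
\item[(F2)] the proportions of bad squares at the levels $t\in I$ add up to at most $n^{-1/7}$.
\end{enumerate}

\begin{lemma}\label{lem::main}
For every sufficiently large $n$ there is a frame with $\log p_k(n)\le(\lambda(\rho)+o(1))N$.
\end{lemma}

\subsection{Certificates}

A \emph{box} is a set of the form $\{f:\ell\le f\le u\}$, where $\ell\le u$ are integer-valued functions on $2^{[n]}$. Its \emph{width} is the function $w=u-\ell$.

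\begin{lemma}\label{lem::boxes}
The $k$-polymatroids on $[n]$ are covered by $2^{o(N)}$ boxes, each of which satisfies $w\le2k$ and $\lambda(w)\le4k$.
\end{lemma}

\begin{proof}
Fix a $k$-polymatroid $f$. Let $\R_0$ contain each subset of $[n]$ independently with probability $\delta=n^{-3/5}$.

Consider a set $A$ with $n/4\le|A|\le3n/4$. Let $x(A)$ be the average curvature of the squares with top $A$, and let $y(A)$ be the average curvature of the squares having $A$ as a side. Say that $A$ is \emph{served} if there are a square with top $A$ and curvature at most $2x(A)$, and a square with side $A$ and curvature at most $2y(A)$, such that all their corners other than $A$ lie in $\R_0$.

By Markov's inequality there are $\Omega(n^2)$ candidate squares of each kind. Delete $A$ from each candidate to obtain a triple of sets. Two triples of the same kind share at most one set, and each triple meets at most $2n$ others of its kind. We may thus apply Lemma~\ref{lem::janson} with $\mu=\Omega(n^2\delta^3)=\Omega(n^{1/5})$ and $\Delta=O(n^3\delta^5)=O(1)$. It follows that $A$ fails to be served with probability $\exp(-\Omega(n^{1/5}))$.

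Let $\R$ consist of $\R_0$, the sets that are not served, and the sets whose size is not in $[n/4,3n/4]$. Then $\E|\R|\le2\delta2^n$, and we fix an outcome with $|\R|\le2\delta2^n$. The \emph{certificate} of $f$ is the pair $(\R,f|_\R)$. Since $f$ takes values in $\{0,\dots,kn\}$, the number of possible certificates is $2^{O(\delta2^n\log n)}=2^{o(N)}$.

We now define a box using only the certificate. For $A\in\R$, put $\ell(A)=u(A)=f(A)$. For $A\notin\R$, put
\begin{align*}
u(A)&=\min\big\{f(A-i)+f(A-j)-f(A-i-j)\big\},\\
\ell(A)&=\max\big\{f(A-i)+f(A+j)-f(A-i+j)\big\}.
\end{align*}
The minimum is over distinct $i,j\in A$, the maximum is over $i\in A$ and $j\notin A$, and in both cases the three sets that appear are required to lie in $\R$. Each term of the minimum equals $f(A)$ plus the curvature of a square with top $A$. Each term of the maximum equals $f(A)$ minus the curvature of a square with side $A$. Hence $\ell\le f\le u$ and $w\le2k$.

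Every $A\notin\R$ is served, so $w(A)\le2x(A)+2y(A)$. The averages of $x$ and $y$ over layer $t$ are $\bar\kappa_{t-1}$ and $\bar\kappa_t$. Observation~\ref{obs::curv} now gives $\lambda(w)\le4k$.
\end{proof}

\subsection{Removing correlations}

For a random function $g$ and a square $Q$, let $\TC_g(Q)$ be the total correlation of the values of $g$ at the corners of $Q$.

\begin{lemma}\label{lem::pin}
There is a random $k$-polymatroid $g$, supported in one of the boxes of Lemma~\ref{lem::boxes}, such that
\[ H(g)\ge\log p_k(n)-o(N)\qquad\text{and}\qquad\sum_Q\TC_g(Q)=O(n^{3/2}N), \]
where the sum is over all squares.
\end{lemma}

\begin{proof}
Take the box containing the most $k$-polymatroids, and let $f$ be uniformly random among them. Then $H(f)\ge\log p_k(n)-o(N)$, and
\begin{equation}\label{eq::H0}
\sum_AH(f(A))\le\sum_A\log(1+w(A))\le\sum_Aw(A)\le4kN .
\end{equation}
Let $\R$ contain each subset of $[n]$ independently with probability $\delta$, independently of $f$. The polynomial
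\[ \Phi(\delta)=\sum_A\E_\R H\big(f(A)\bigm|f|_{\R\setminus\{A\}}\big) \]
takes values in $[0,4kN]$ for $\delta\in[0,1]$. Differentiating with respect to the inclusion probability of each set $B$ in turn gives
\[ -\Phi'(\delta)=\sum_{A\ne B}\E_\R\,\mathrm{I}\big(f(A);f(B)\bigm|f|_{\R\setminus\{A,B\}}\big). \]
Put $\delta_0=n^{-1/6}$. By the mean value theorem we can fix $\delta\in[\delta_0,2\delta_0]$ with $-\Phi'(\delta)\le4kN/\delta_0$. Define $J(A,B)=\E_\R\,\mathrm{I}(f(A);f(B)\mid f|_\R)$. This mutual information vanishes if $A$ or $B$ lies in $\R$, so
\[ \sum_{A\ne B}J(A,B)\le4kN/\delta_0 . \]

If $\mathcal{C}$ is a fixed family of at most two sets, then $\R\cup\mathcal{C}$ has the law of $\R$ conditioned on containing $\mathcal{C}$. Therefore
\[ \E_\R\,\mathrm{I}\big(f(A);f(B)\bigm|f|_{\R\cup\mathcal{C}}\big)\le\delta_0^{-2}J(A,B). \]
Let $g$ be $f$ conditioned on the outcome of $(\R,f|_\R)$. By \eqref{eq::TC}, the expectation of $\TC_g(Q)$ over this outcome is at most $\delta_0^{-2}$ times the sum of $J$ over the six pairs of corners of $Q$. Two distinct sets lie in at most $n$ common squares, so
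\[ \E\sum_Q\TC_g(Q)\le4k\,n\,\delta_0^{-3}N=4k\,n^{3/2}N . \]

Since $f$ is uniform, $H(f)-H(g)\ge0$ for every outcome. By \eqref{eq::H0}, the expectation of this difference is $\E_\R H(f|_\R)\le8k\delta_0N=o(N)$. By Markov's inequality, for some outcome both $\sum_Q\TC_g(Q)$ and $H(f)-H(g)$ are at most three times their expectations.
\end{proof}

\subsection{Proof of Lemma~\ref{lem::main}}

\begin{proof}[Proof of Lemma~\ref{lem::main}]
Let $g$ be given by Lemma~\ref{lem::pin}, let $w$ be the width of its box, and put $\eta=n^{-1/12}$. Each $g(A)$ takes at most $2k+1$ values, so some value has probability at least $\eta$. Let $g^-(A)$ and $g^+(A)$ be the smallest and the largest such values. Then $\rho\le w\le2k$.

The value $g(A)$ falls outside $[g^-(A),g^+(A)]$ with probability at most $2k\eta$. Hence, uniformly in $A$,
\[ H(g(A))\le\log(1+\rho(A))+o(1)\le\rho(A)+o(1). \]
Moreover $H(g(A))=0$ unless $w(A)\ge1$, which holds for at most $4kN$ sets. By subadditivity of entropy,
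\begin{equation}\label{eq::sumrho}
\log p_k(n)\le\sum_A\rho(A)+o(N).
\end{equation}

Suppose that $Q$ is bad. The inequalities in the definition of a good square are linear, so one of them fails for a choice of values in which every corner receives an endpoint of its interval. This choice has probability $0$ under $g$, which is always a $k$-polymatroid. It has probability at least $\eta^4$ under the product of the marginals. Thus $\TC_g(Q)\ge\eta^4=n^{-1/3}$, and there are $O(n^{11/6}N)$ bad squares in total. By \eqref{eq::binom}, each level in $I$ has at least $n^{2-o(1)}N$ squares, so (F2) holds.

Finally, redefine $g^+$ to equal $g^-$ outside the central layers. Good squares remain good, and (F1) now holds. Since $\lambda(w)\le4k$, the first part of \eqref{eq::binom} shows that $\sum_A\rho(A)$ decreases by only $o(N)$. The lemma follows from \eqref{eq::sumrho}.
\end{proof}

\section{Upper bound for odd $k$}\label{sec::odd}

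From now on we fix a frame $(g^-,g^+)$ and bound $\lambda(\rho)$. All error terms are uniform over frames. The \emph{slack} of a square is
\[ s(S;i,j)=g^-(S+i)+g^-(S+j)-g^+(S)-g^+(S+i+j), \]
which is a nonnegative integer if the square is good.

\subsection{Ladders}

A \emph{ladder} consists of an element $i\in[n]$ and a maximal chain $A_0\subset A_1\subset\dots\subset A_{n-1}$ of subsets of $[n]-i$. Put $B_t=A_{t-1}+i$, so that $A_t$ and $B_t$ both lie in layer $t$. The \emph{rungs} of the ladder are the edges $(A_t,B_{t+1})$ for $a-1\le t\le b$. Its \emph{squares} are $Q_t=\{A_{t-1},A_t,B_t,B_{t+1}\}$ for $t\in I$, so each square joins two consecutive rungs. The ladder is \emph{good} if all its squares are good, and \emph{bad} otherwise. We write
\[ X=\sum_t\rho(A_t)\qquad\text{and}\qquad Y=\sum_t\rho(B_t). \]

A \emph{random ladder} is chosen uniformly. Equivalently, we take a uniformly random permutation $\pi$ of $[n]$ and put $i=\pi(n)$ and $A_t=\{\pi(1),\dots,\pi(t)\}$. Each $A_t$, $B_t$, and $Q_t$ is then uniform on its layer or level. In particular $\E X=\E Y=\lambda(\rho)$.

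\begin{lemma}\label{lem::ladder}
Every good ladder satisfies $X+Y+\sum_{t\in I}s(Q_t)\le k$. A random ladder is bad with probability $o(1)$, and $\E[(X+Y)1_{\mathrm{bad}}]=o(1)$. Consequently $\lambda(\rho)\le k/2+o(1)$.
\end{lemma}

\begin{proof}
The largest and smallest increments allowed on the rung $(A_t,B_{t+1})$ are
\[ u_t=g^+(B_{t+1})-g^-(A_t)\qquad\text{and}\qquad\ell_t=g^-(B_{t+1})-g^+(A_t). \]
We have $u_t-\ell_t=\rho(A_t)+\rho(B_{t+1})$ and $\ell_{t-1}-u_t=s(Q_t)$. If $Q_r,\dots,Q_{r'}$ are all good, then $u_{r-1}\le k$ and $\ell_{r'}\ge0$, so telescoping gives
\begin{equation}\label{eq::telescope}
\sum_{t=r-1}^{r'}\big(\rho(A_t)+\rho(B_{t+1})\big)+\sum_{t=r}^{r'}s(Q_t)=u_{r-1}-\ell_{r'}\le k .
\end{equation}
By (F1), the case $r=a$, $r'=b$ is the first assertion.

Let $\nu$ be the number of bad squares of a ladder. They split the rungs into $\nu+1$ blocks of consecutive rungs. A block contributes at most $k$ to $X+Y$ if it has two or more rungs, by \eqref{eq::telescope}, and at most $4k$ otherwise, by (F1). Hence $X+Y\le8k\nu$ on a bad ladder. Since $\E\nu\le n^{-1/7}$ by (F2), the remaining assertions follow.
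\end{proof}

\subsection{The parity obstruction}

If $k$ is odd and $X+Y=k$, then $\rho$ must take different values on the two sides of some square. We show that such a difference can neither appear nor disappear along a chain without creating slack.

\begin{observation}\label{obs::cube}
For distinct $i,j\notin S$, put $D(S)=\rho(S+i)-\rho(S+j)$. If $l\notin S+i+j$, then
\[ D(S)+D(S+l)=s(S;j,l)+s(S+j;i,l)-s(S;i,l)-s(S+i;j,l). \]
\end{observation}

\begin{proof}
Expanding the definition of slack, we find that $s(S;i,l)+s(S+i;j,l)$ equals
\[ -\rho(S+i)-\rho(S+i+l)+\big[g^-(S+l)+g^-(S+i+j)-g^+(S)-g^+(S+i+j+l)\big]. \]
The expression in square brackets is symmetric in $i$ and $j$. Subtract this identity from the one with $i$ and $j$ exchanged.
\end{proof}

\begin{prop}\label{prop::odd}
If $k$ is odd, then $\lambda(\rho)\le\frac k2-\frac1{8k+2}+o(1)$.
\end{prop}

\begin{proof}
Put $\ep=k-2\lambda(\rho)$. By Lemma~\ref{lem::ladder}, the integer $k-X-Y$ is nonnegative on good ladders, and
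\begin{equation}\label{eq::deficit}
\E\big[(k-X-Y)1_{\mathrm{good}}\big]\le\ep+o(1).
\end{equation}
As $k$ is odd, this integer is at least $1$ on a good ladder with $X=Y$. Hence $\P(X\ne Y)\ge1-\ep-o(1)$, and so
\begin{equation}\label{eq::differ}
\sum_t\P\big(\rho(A_t)\ne\rho(B_t)\big)\ge1-\ep-o(1).
\end{equation}

Choose distinct $i,j\in[n]$ and a maximal chain $S_0\subset\dots\subset S_{n-2}$ of subsets of $[n]-i-j$, all uniformly at random. Let $M$ be the number of $t$ with $D(S_t)\ne0$. The pair $(S_{t-1}+i,S_{t-1}+j)$ has the same law as $(A_t,B_t)$, so \eqref{eq::differ} says that $\E M\ge1-\ep-o(1)$.

Consider four ladders. The ladders $L_1$ and $L_2$ have elements $i$ and $j$ respectively, and both use the chain $(S_t)$. The ladder $L_3$ has element $j$ and chain $(S_t+i)$, and $L_4$ has element $i$ and chain $(S_t+j)$. Each chain is completed to a maximal one by adding its missing first or last member, after which each $L_h$ is a uniformly random ladder. Note that $M\le Y(L_1)+Y(L_2)$.

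Suppose that all four ladders are good, and let $\Sigma$ be the sum of their total slacks. Then $M\le2k$. If $M\ge1$, let $t_1$ and $t_2$ be the first and last indices with $D(S_t)\ne0$. Then $D(S_t)+D(S_{t+1})\ne0$ both for $t=t_1-1$ and for $t=t_2$. For each of these two values of $t$, apply Observation~\ref{obs::cube} with $S=S_t$ and $S+l=S_{t+1}$. The four squares in that identity belong to the four ladders, as their levels lie in $I$ by (F1), and one of them must have positive slack. Thus $\Sigma\ge2$. In all cases $M\le k\Sigma$.

By Lemma~\ref{lem::ladder} and \eqref{eq::deficit}, the event that all four ladders are good therefore contributes at most $4k\ep+o(1)$ to $\E M$. The complementary event contributes at most
\[ \sum_{h=1}^2\Big(\E\big[Y(L_h)1_{L_h\text{ bad}}\big]+k\,\P(\text{one of the four ladders is bad})\Big)=o(1). \]
Hence $1-\ep\le4k\ep+o(1)$, that is, $\ep\ge1/(4k+1)-o(1)$.
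\end{proof}

\subsection{Proof of Theorem~\ref{thm::odd}}

\begin{proof}[Proof of Theorem~\ref{thm::odd}]
The upper bound follows from Lemma~\ref{lem::main} and Proposition~\ref{prop::odd}.

For the lower bound, let $d=\lfloor n/2\rfloor$, and apply Proposition~\ref{prop::diamond} to the family in Lemma~\ref{lem::tompkins}. To each resulting $5$-polymatroid add $(k-5)/2$ functions of the form \eqref{eq::two}, one for each $r$ with $d+2\le r\le d+1+(k-5)/2$. The summands vary on disjoint collections of layers, so distinct choices give distinct $k$-polymatroids. Therefore
\[ \log p_k(n)\ge\left(2.1475+\frac{k-5}2-o(1)\right)N.\qedhere \]
\end{proof}

\section{The case $k=3$}\label{sec::three}

Let $\Z=\{A:\rho(A)\ge1\}$. For $k=3$ we want to show that a random chain rarely meets $\Z$ twice. The plan is to turn two members of $\Z$ on a chain into four members of $\Z$ on a good ladder, by finding a partner for each in its own layer. Section~\ref{sec::dense}, which applies to all $k$, provides the partners.

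\subsection{Local density}\label{sec::dense}

The \emph{lower neighbors} of a set $T$ are the sets $T-y$ with $y\in T$, and \emph{upper neighbors} are defined likewise. Let $\Y\subseteq\Z$ and $0<\gamma<1$. An edge $(A,T)$, where $A\subset T$, is
\begin{itemize}
\item \emph{lower-exceptional} for $\Y$ if $A\in\Y$ and fewer than $\gamma|T|$ lower neighbors of $T$ lie in $\Y$;
\item \emph{upper-exceptional} for $\Y$ if $T\in\Y$ and fewer than $\gamma(n-|A|)$ upper neighbors of $A$ lie in $\Y$.
\end{itemize}

\begin{lemma}\label{lem::dense}
There is a constant $C=C(k)$ such that, for all $\Y\subseteq\Z$ and $0<\gamma<1$, a random ladder has on average at most $C\gamma+o(1)$ exceptional rungs of each kind.
\end{lemma}

\begin{proof}
Replacing $g^\pm(A)$ by $g^\pm([n]\setminus A)+k|A|$ gives another frame. Complementation maps good squares of one frame to good squares of the other, and it exchanges the two kinds of exceptional edge. So it suffices to treat lower-exceptional rungs.

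Write $F=g^+$. On a good square the increments of $F$ lie in $[0,k]$, and $\kappa_F\ge\rho(A)\ge0$ for either side $A$. Call a square \emph{curved} if it is good and $\kappa_F\ge1$. Along a run of consecutive good squares in a ladder, the increment of $F$ on the rungs never increases, and it drops at every curved square. Such a run therefore has at most $k$ curved squares. Averaging over ladders and using (F2), we see that the proportions of curved squares at the levels in $I$ add up to at most $k+1$.

Let $m=k+1$. For $S\subseteq T$, write $[S,T]=\{V:S\subseteq V\subseteq T\}$. We make the following claim.

\medskip
\noindent\emph{Let $A\in\Z$, let $T=A+i$, and let $U\subseteq A$ have size $m$. If every square in $[A\setminus U,T]$ is good, then $[T\setminus U,T]$ contains a curved square.}
\medskip

Suppose not. Then $F$ is modular on $[T\setminus U,T]$ and submodular on $[A\setminus U,A]$, so
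\[ F(T)-F(T\setminus U)=\sum_{y\in U}\big(F(T)-F(T-y)\big),\qquad F(A)-F(A\setminus U)\ge\sum_{y\in U}\big(F(A)-F(A-y)\big). \]
Subtracting the first relation from the second gives
\[ \big(F(T\setminus U)-F(A\setminus U)\big)-\big(F(T)-F(A)\big)\ge\sum_{y\in U}\kappa_F(A-y;y,i)\ge m\rho(A)\ge k+1 . \]
The left-hand side is a difference of two increments in $[0,k]$. This contradiction proves the claim.

For $T$ with $|T|-1$ central, let $\psi(T)$ be the probability that $[T\setminus U,T]$ contains a curved square, where $U$ is a uniformly random $m$-subset of $T$. Put $\psi(T)=0$ for all other $T$. An $m$-dimensional cube has at most $m^22^m$ squares. If $T$ is uniform in its layer and $U$ is randomly ordered, then the square in any given position of $[T\setminus U,T]$ is uniform on its level. Summing over layers gives $\lambda(\psi)\le m^22^m(k+1)$. Hence the family $\T=\{T:\psi(T)\ge1/3\}$ has Lubell mass at most $C:=3m^22^m(k+1)$.

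Call an edge $(A,T)$ with $|A|$ central \emph{irregular} if $[A\setminus U,T]$ contains a bad square for more than half of the $m$-subsets $U$ of $A$. The same averaging argument, applied to bad squares in cubes of dimension $m+1$, shows by (F2) that a random ladder has on average $o(1)$ irregular rungs.

If $A\in\Z$ and $(A,T)$ is not irregular, then the claim gives $\psi(T)\ge\frac12(1-m/|T|)\ge1/3$, so $T\in\T$. Finally, conditional on $B_{t+1}=T$, the set $A_t$ is a uniformly random lower neighbor of $T$. By definition, the rung $(A_t,T)$ is then lower-exceptional with probability at most $\gamma$. The expected number of lower-exceptional rungs is thus at most $\gamma\lambda(\T)+o(1)\le C\gamma+o(1)$.
\end{proof}

\subsection{Resampling a ladder}

\begin{prop}\label{prop::three}
If $k=3$, then $\lambda(\rho)\le1+o(1)$.
\end{prop}

\begin{proof}
Fix $0<\gamma<1$, and let $\Z_2=\{A:\rho(A)\ge2\}$. Conditional on the rung $(A_t,B_{t+1})$ of a random ladder, the parts of the chain below and above $A_t$ are independent and uniform. Call this rung \emph{unsafe} if one of the following events has conditional probability greater than $\gamma/3$:
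\begin{enumerate}
\item[(i)] some square $Q_{t'}$ with $t'\le t$ is bad;
\item[(ii)] some square $Q_{t'}$ with $t'>t$ is bad.
\end{enumerate}
Expose the rungs from the bottom upwards, and stop at the first one that is unsafe because of (ii). This shows that such a rung exists with probability at most $(3/\gamma)\P(\text{the ladder is bad})=o(1)$. Exposing from the top downwards gives the same bound for (i).

Call a ladder \emph{typical} if it is good, has no unsafe rung, has no exceptional rung of either kind for $\Z$, and has no lower-exceptional rung for $\Z_2$. By Lemmas~\ref{lem::ladder} and~\ref{lem::dense},
\begin{equation}\label{eq::typical}
\P(\text{the ladder is not typical})\le3C\gamma+o(1).
\end{equation}

Consider a typical ladder with $A_r\in\Y$, where $\Y$ is $\Z$ or $\Z_2$, and resample the chain below $A_r$. The new set $B_r$ is a uniformly random lower neighbor of $B_{r+1}$ other than $A_r$. The rung $(A_r,B_{r+1})$ is not lower-exceptional, so $B_r\in\Y$ with probability at least $(\gamma(r+1)-1)/r\ge\gamma/2$. This rung is not unsafe, so one of the new squares is bad with probability at most $\gamma/3$. Therefore:
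\begin{enumerate}
\item[(a)] the chain below $A_r$ can be changed so that $B_r\in\Y$ and all squares $Q_t$ with $t\le r$ are good.
\end{enumerate}
In the same way, if a typical ladder has $B_{r'}\in\Z$, then resampling above the rung $(A_{r'-1},B_{r'})$ shows that:
\begin{enumerate}
\item[(b)] the chain above $A_{r'-1}$ can be changed so that $A_{r'}\in\Z$ and all squares $Q_t$ with $t\ge r'$ are good.
\end{enumerate}

By Lemma~\ref{lem::ladder}, no good ladder has $X+Y\ge4$. So (a), applied with $\Y=\Z_2$, shows that a typical ladder has no $A_r$ in $\Z_2$. A typical ladder also has no indices $r<r'$ with $A_r\in\Z$ and $B_{r'}\in\Z$. Indeed, (a) and (b) would then change disjoint parts of the chain and leave the squares $Q_t$ with $r<t<r'$ untouched. Performing both would give a good ladder with $A_r,B_r,A_{r'},B_{r'}\in\Z$.

It remains to transfer this to a single chain. Generate the random ladder from a permutation $\pi$, and let $r$ be the least index with $A_r\in\Z$, if there is one. Condition on $r$ and on $\pi(1),\dots,\pi(r)$. The chain $A_r,A_{r+1},A_{r+2},\dots$ adds the remaining elements in the order $\pi(r+1),\dots,\pi(n)$. The chain $A_r,B_{r+1},B_{r+2},\dots$ adds them in the order $\pi(n),\pi(r+1),\dots,\pi(n-1)$. Both orders are uniformly random. Hence the probability that $(A_t)$ meets $\Z$ at least twice equals the probability that $r$ exists and $B_{r'}\in\Z$ for some $r'>r$. On the latter event the ladder is not typical.

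If $X\ge2$, then the chain $(A_t)$ meets $\Z_2$ or meets $\Z$ twice. So \eqref{eq::typical} gives $\P(X\ge2)\le6C\gamma+o(1)$. Since $X\le3$ on good ladders, Lemma~\ref{lem::ladder} yields
\[ \lambda(\rho)=\E X\le1+3\,\P(X\ge2)+\E[X1_{\mathrm{bad}}]\le1+18C\gamma+o(1). \]
As $\gamma$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm::three} and Corollary~\ref{cor::class}}

\begin{proof}[Proof of Theorem~\ref{thm::three}]
The lower bound is \eqref{eq::layered}. The upper bound follows from Lemma~\ref{lem::main} and Proposition~\ref{prop::three}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor::class}]
For even $k$, combine \eqref{eq::layered} with Lemmas~\ref{lem::main} and~\ref{lem::ladder}. For $k=1$ we have $\log p_1(n)=o(N)$ by~\cite{Pif}, and the case $k=3$ is Theorem~\ref{thm::three}. For odd $k\ge5$ the equality fails by Theorem~\ref{thm::odd}.
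\end{proof}

\end{document}
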